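\documentclass[prl,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\e{\varepsilon}
\def\d{{\rm d}}

\begin{document}

\title{Non-perturbative momentum distribution of a dilute unitary Bose gas with three-body losses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain the dilute-limit solution of Boltzmann's equation for a homogeneous unitary Bose gas with three-body losses, with an error bound that holds at all momenta and throughout the decay of the cloud. The known first-order distribution is correct at thermal momenta but turns negative at high momenta, where it is replaced by a universal scaling function. We prove that the tail is colder than the gas by a relative amount that scales as the power $2/3$ of the phase-space density.
\end{abstract}

\maketitle

A Bose gas tuned to a Feshbach resonance is never in true equilibrium, because three-body recombination removes atoms and heats those that remain. Its decay has been measured in the thermal and degenerate regimes \cite{rem,fletcher,eigen}, and its momentum distribution has been observed \cite{makotyn}. For a gas without losses, this distribution has been computed to third order in the virial expansion \cite{barth} and by quantum Monte Carlo methods \cite{comparin}. Much less is known about the part that is due to the losses.

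In a thermal gas of density $n$ and temperature $T$, atoms disappear at the rate $\gamma_3=L_3n^2$, with \cite{rem}
\be
L_3=36\sqrt3\,\pi^2\frac{\hbar^5}{m^3(k_BT)^2}(1-e^{-4\eta}),
\ee
where $\eta$ is the inelasticity parameter. Laurent, Leyronas and Chevy \cite{llc} expanded Boltzmann's equation to first order in $\gamma_3$. They found a deformation of the Gaussian proportional to $n\lambda_{\rm th}^3$, where $\lambda_{\rm th}=h/\sqrt{2\pi mk_BT}$. To our knowledge this remains the best available result, and a similar expansion was recently applied to two-body losses \cite{mikheev}. It assumes that elastic collisions are much faster than the evolution of the cloud. At unitarity, however, the collision rate of an atom of momentum $p$ falls as $1/p$, so this assumption always fails for fast atoms. A related failure is known for electrons in a slowly cooling plasma \cite{helander}.

In this letter, we solve the same kinetic equation in a form that is valid at all momenta. The result, Eq.~(\ref{main}), contains the distribution of \cite{llc} and proves its validity at thermal momenta. It also resums the losses to all orders in the tail, where their effect is not analytic in $n\lambda_{\rm th}^3$. The proof is given in the supplemental material. It adapts the comparison method of Gamba, Panferov and Villani \cite{gpv} and uses a coercivity estimate of Golse and Poupaud, in the form given by Mouhot \cite{mouhot}.

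Following \cite{llc}, we describe the gas by an isotropic phase-space density $f(p,t)$ obeying
\be
\partial_tf=I_{\rm coll}[f]-{\cal L}_3[f],
\label{boltz}
\ee
\be
I_{\rm coll}[f]=\int\d^3\bm p_2\,\d^2\bm\omega'\,\frac{8\hbar^2(f_3f_4-f_1f_2)}{m|\bm p_1-\bm p_2|},
\qquad
{\cal L}_3[f]=\int\d^3\bm p_2\,\d^3\bm p_3\,\frac{{\cal A}_3|\phi|^2}{E_{123}^2}f_1f_2f_3 .
\ee
Here $f_i=f(p_i)$. In $I_{\rm coll}$, the momenta $\bm p_3,\bm p_4$ result from an elastic collision into the direction $\bm\omega'$. In ${\cal L}_3$, $E_{123}$ is the energy of the three atoms in their center-of-mass frame and ${\cal A}_3=2\pi^3(k_BT)^2L_3$ is a constant. The normalized Efimov function \cite{efimov} is $\phi\propto\sum_i\sinh[s_0(\pi/2-\theta_i)]/\sin2\theta_i$, with $s_0\simeq1.006$ and $\sin^2\theta_i=|\bm p_j-\bm p_k|^2/4mE_{123}$.

We define $n(t)$ and $T(t)$ by the exact density and energy of $f$. Let $G=n\lambda_{\rm th}^3h^{-3}e^{-v^2}$ be the corresponding Gaussian, with $v=p/\sqrt{2mk_BT}$. A fast atom collides at the rate $\gamma_2/v$, where $\gamma_2=32\pi\hbar^2n/(m\sqrt{2mk_BT})$. The small parameter of the problem is
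\be
\e(t)=\frac{4\gamma_3}{9\gamma_2}=\sqrt{\frac{3}{16\pi}}\,(1-e^{-4\eta})\,n\lambda_{\rm th}^3 ,
\ee
normalized so that the heating rate is $\dot T/T\simeq\e\gamma_2$. In this notation, the result of \cite{llc} is $f=G\,[1+\e\alpha(v)]$. The function $\alpha$ is the solution, carrying no density and no energy, of
\be
{\cal C}\alpha=\sigma,\qquad \sigma=\frac94\,\frac{{\cal L}_3[G]}{\gamma_3G}+v^2-\frac{15}4 ,
\label{alpha}
\ee
where ${\cal C}$ is the linearized collision operator in units of $\gamma_2$.

A heuristic argument shows what happens in the tail. Write $f=G\Psi$ and take $v\gg1$. Since the gas heats up, $G$ grows at fixed $p$ at the rate $\e\gamma_2v^2$. Collisions must supply this growth, but they act only at the rate $\gamma_2/v$. The actual expansion parameter is therefore the ratio $\e v^3$. The gain term describes two atoms that share the energy $v^2$ in fractions $u$ and $1-u$, with $u$ uniformly distributed. Balancing these terms gives $\Psi\simeq\psi(X)$, where $X=\e^{2/3}v^2$ and
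\be
(1+X^{3/2})\,\psi(X)=\int_0^1\psi(uX)\,\psi\big((1-u)X\big)\,\d u .
\label{psi}
\ee
Gain terms of this convolution type are familiar from the work of Krook, Tjon and Wu \cite{krook}. Equation (\ref{psi}) is invariant under $\psi\to e^{cX}\psi$, which is a change of temperature, and we fix this freedom by requiring $\psi=1+O(X^{3/2})$. We show in the supplemental material that the solution is then unique, positive and decreasing, with
\be
\psi=1-5X^{3/2}+\Big(10+\frac{75\pi}{64}\Big)X^3+\dots,
\qquad
b\equiv\lim_{X\to\infty}\frac{-\ln\psi(X)}{X}\in[6.4,\,7.6].
\label{series}
\ee
Neither $\psi$ nor $b$ depends on $\eta$ or on the form of $\phi$.

Our main result makes this picture exact and matches it to the thermal region. We consider solutions that are bounded by a Gaussian on each finite time interval, and we write $\e_0=\e(0)$.

\medskip\noindent
{\bf Theorem.} {\it Let $\kappa\ge0$ and $\delta>0$. Assume that $f$ is initially continuous and isotropic, with $|\ln(f/G)|\le\kappa\e_0(1+v^2)$. If $\e_0$ is small enough, depending only on $\kappa$ and $\delta$, then Eq.~(\ref{boltz}) has a unique global solution and $\e(t)$ decreases to zero. For all momenta and all times $t\ge t_1$,
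\be
f=G\;\psi\big(\e^{2/3}v^2\big)\,\exp\Big\{\e\big[\alpha(v)+5v^3\big]+{\cal R}\Big\},
\qquad |{\cal R}|\le\delta\,\e\,(1+v^2).
\label{main}
\ee
Here $t_1=C\e_0^{-1/3}\ln(1/\e_0)/\gamma_2(0)$, with $C$ a numerical constant. Moreover, there is a numerical constant $b'$ such that, at large $v$,}
\be
\alpha(v)=-5v^3+b'v^2+O(v).
\label{alphatail}
\ee

The case $\kappa=0$ is the Gaussian initial state considered in \cite{llc}. At fixed $v$ we have $\psi\,e^{5\e v^3}=1+O(\e^2)$, so Eq.~(\ref{main}) reduces to $f=G[1+\e\alpha+o(\e)]$. By Eq.~(\ref{alphatail}), this first-order expression becomes negative for $v\gtrsim(5\e)^{-1/3}$. Equation (\ref{main}) instead stays positive, and crosses over at $v\sim\e^{-1/3}$ to a second Gaussian decay.

To describe this decay, define the tail temperature by $\ln f\simeq-p^2/2mk_BT_{\rm tail}$ as $p\to\infty$. Equations (\ref{series})--(\ref{alphatail}) give, for both the upper and the lower limit,
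\be
\frac{T}{T_{\rm tail}}=1+b\,\e^{2/3}-b'\e+o(\e).
\label{Ttail}
\ee
The leading correction lies between $2.5$ and $3.0$ times $[(1-e^{-4\eta})n\lambda_{\rm th}^3]^{2/3}$. The fast atoms thus lag behind the heating by an amount that is parametrically larger than any first-order effect. No expansion in integer powers of the loss rate can produce this term. The sign is also notable, since weak driving in the soft-sphere granular models of \cite{ernst} typically overpopulates the tail.

The tail also forms more slowly than the thermal part of the distribution, which relaxes in a time $1/\gamma_2$ \cite{llc}. Its formation time is $\e^{-1/3}/\gamma_2\sim\gamma_2^{-2/3}\gamma_3^{-1/3}$, which is still short compared with the lifetime $1/\gamma_3$. Indeed, the time $t_1$ of the theorem is optimal up to the logarithm. To see this, start from a Gaussian. The rate at which atoms leave a momentum state is bounded, so $T_{\rm tail}$ cannot fall below $T(0)$. Equation (\ref{Ttail}) can then hold only after $T$ has risen by a fraction of order $\e^{2/3}$, which takes a time of order $\e^{-1/3}/\gamma_2$.

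After $t_1$ the theorem applies forever. At late times it yields the known laws $n\propto t^{-9/26}$ and $T\propto t^{2/13}$ \cite{eigen}. Hence $\e\propto t^{-15/26}$, and
\be
T/T_{\rm tail}-1\propto t^{-5/13}.
\label{late}
\ee

We close with the limits of this result. Like the loss correction of \cite{llc}, it concerns the kinetic equation (\ref{boltz}), which omits Bose statistics and quantum correlations. A momentum distribution measured at unitarity also contains the virial corrections \cite{llc,barth}. These include Tan's $1/p^4$ tail \cite{tan}, which exceeds any Gaussian at large $p$ and would have to be subtracted, or removed by a suitable field ramp. The theorem is also asymptotic. We have not evaluated $b'$ or the threshold on $\e_0$, and the third term of Eq.~(\ref{Ttail}) is smaller than the second only by a factor of order $\e^{1/3}$. At experimental densities one should therefore use the full expression (\ref{main}), with $\alpha$ computed as in \cite{llc}, rather than the leading power alone.

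\newpage

\section{Calculation of $\psi$ and $b$}

{\it Existence.} In this section $z=X^{3/2}$, $a=u^{3/2}$ and $\bar a=(1-u)^{3/2}$. With $\psi=1+zy(z)$, Eq.~(\ref{psi}) becomes
\be
y(z)=-1-zy(z)+2\int_0^1a\,y(az)\,\d u+z\int_0^1a\bar a\,y(az)y(\bar az)\,\d u .
\ee
Since $2\int a\,\d u=4/5<1$, the right-hand side is a contraction of the ball $\sup|y|\le6$ near $z=0$. This holds for bounded functions on a short interval and for holomorphic functions on a small disc. We obtain a unique local solution, given by a convergent series in $z$. Using $\int a\bar a\,\d u=3\pi/128$, its first terms are those of Eq.~(\ref{series}).

Equation (\ref{psi}) can also be written as
\be
(X+X^{5/2})\psi=\psi*\psi ,
\label{conv}
\ee
where $*$ is the convolution on $[0,X]$. Once $\psi$ is known on $[0,X_0]$, this is a linear Volterra equation on $[X_0,2X_0]$. So $\psi$ extends uniquely to a $C^1$ function on $[0,\infty)$. It has no first zero, because $\psi*\psi$ would be positive there.

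{\it Slope.} Let $\ell=-\ln\psi$ and $w=\ell'$. By Eq.~(\ref{psi}),
\be
\Pi_X(u)=\frac{\psi(uX)\psi((1-u)X)}{(1+X^{3/2})\psi(X)}
\ee
is a probability density on $[0,1]$, symmetric about $u=1/2$. Differentiating Eq.~(\ref{conv}) gives
\be
w(X)=\frac52\,\frac{X^{1/2}}{1+X^{3/2}}+\int_0^1w(uX)\,\Pi_X(u)\,\d u .
\ee
Near the origin $w\simeq\frac{15}2X^{1/2}$, and this identity shows that $w$ remains positive. Let $W(X)=\sup_{[0,X]}w$. Half of the weight of $\Pi$ lies in $u\le1/2$, so on $[X/2,X]$ we have $w\le5/X+[W(X/2)+W(X)]/2$. Hence $W(X)\le W(X/2)+10/X$. Summing over dyadic values of $X$ shows that $w_{\max}=\sup w$ is finite, and therefore
\be
0<w(X)\le C\min(1,X^{1/2}).
\label{slope}
\ee

{\it Existence of $b$.} Take $X=X_1+X_2$ with $X_2\ge1$, and keep only the interval $[X_1,X_1+1]$ in the convolution (\ref{conv}). This gives
\be
\ell(X)\le\ell(X_1)+\ell(X_2)+w_{\max}+\ln(X+X^{5/2}).
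\ee
By a theorem of de Bruijn and Erd\H{o}s \cite{dbe}, $\ell(k)/k$ has a limit whenever $\ell(j+k)\le\ell(j)+\ell(k)+\varphi(j+k)$ for positive integers $j,k$, with $\varphi$ positive and increasing and $\sum\varphi(k)/k^2<\infty$. Since $\ell$ is Lipschitz, the limit $b$ exists.

{\it Bounds on $b$.} Call $\chi\ge0$ a supersolution where $\chi*\chi\le(X+X^{5/2})\chi$, and a subsolution where the reverse inequality holds. Suppose that $\chi$ lies above a positive solution on $[0,X_0]$, with $X_0>0$, and is a supersolution beyond $X_0$. By Gronwall's lemma it then lies above that solution everywhere. The symmetric statement holds for subsolutions. We first deduce that
\be
e^{-5z}\le\psi\le(1+z)^{-5}.
\label{simple}
\ee
Both inequalities hold near $z=0$, because $25/2<10+75\pi/64<15$. Let $\xi=1-a-\bar a$, so that $0\le\xi\le1/3$ and $\int\xi\,\d u=1/5$. The left-hand function is a subsolution, since $\int e^{5z\xi}\d u\ge e^z\ge1+z$. The right-hand function is a supersolution, since with $q=z/(1+z)$,
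\be
\int_0^1\Big[\frac{1+z}{(1+az)(1+\bar az)}\Big]^5\d u\le\int_0^1\frac{\d u}{(1-q\xi)^5}
\le1+\sum_{k\ge1}\binom{k+4}{4}\frac{q^k}{5\cdot3^{k-1}}\le\frac1{1-q}=1+z .
\ee

For the lower bound on $b$, take $\chi=\frac54+\frac{27}2z$. Then $\chi*\chi-(X+X^{5/2})\chi\le X(\frac5{16}-\frac54z)$, so $\chi$ is a supersolution for $z\ge1/4$. For $z\le1/4$ we claim that
\be
6.4\,z^{2/3}\le\ln\chi+5\ln(1+z).
\ee
Use the tangent bound $z^{2/3}\le(r^2+2z/r)/3$, with $r=0.32$, $0.45$, $0.6$ on the successive intervals delimited by $z=0$, $0.055$, $0.15$, $0.25$. The right-hand side is concave, so it suffices to check the endpoints, where the inequality holds. By Eq.~(\ref{simple}), the solution $e^{6.4X}\psi$ lies below $\chi$ for $z\le1/4$, and hence everywhere. Thus $b\ge6.4$.

For the upper bound, take $\chi=1+\frac52r^2+14r^3$ with $r=X^{1/2}$. Then
\be
\chi*\chi-(X+X^{5/2})\chi=X^{5/2}\Big[-\frac{19}5+\frac{25}{24}r+\frac{11}2r^2+14\Big(\frac{21\pi}{64}-1\Big)r^3\Big],
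\ee
which is positive for $r\ge0.73$. For $r\le0.73$ we claim that $\ln\chi+5r^3\le7.6\,r^2$. Use $\ln\chi\le\ln\chi_0+\chi/\chi_0-1$, with $\chi_0=1$, $2$, $3.6$, $6$ on the successive intervals delimited by $r=0$, $0.26$, $0.44$, $0.6$, $0.73$. The left-hand side is then convex in $X$, and the inequality again holds at the endpoints. So $e^{7.6X}\psi\ge\chi$ everywhere, and $b\le7.6$.

Finally, the series at the origin and the inequalities $w>0$ and $b>0$ give a constant $c>0$ such that
\be
\ell(X)\ge c\min(X^{3/2},X),\qquad \ell(2X)-\ell(X)\ge c\min(X^{3/2},X).
\label{ell}
\ee

\section{Derivation of the reduced equation}

{\it Local existence.} We have $|\phi|\le C\sum_i1/\sin\theta_i$ and $E_{123}\ge|\bm p_i-\bm p_j|^2/4m$. The loss kernel is therefore bounded by a multiple of $\sum_i|\bm p_i-\bm p_j|^{-2}|\bm p_i-\bm p_k|^{-2}$. The convolution of a Gaussian with $|\bm p|^{-1}$ or $|\bm p|^{-2}$ is bounded, and elastic collisions conserve energy. It follows that the right-hand side of Eq.~(\ref{boltz}) is a bounded polynomial map on the space ${\cal B}_\beta$ of continuous isotropic functions with norm $\sup e^{\beta p^2}|f|$, for any $\beta>0$. By Picard's theorem there is a unique solution, which persists as long as this norm stays bounded. It remains nonnegative, because its negative part obeys a linear Gronwall inequality.

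{\it Notation.} Set $\Psi=f/G=1+g$, $x=v^2$ and $M=\pi^{-3/2}e^{-v^2}$. The norm $\|y\|$ is that of $L^2(M\d^3\bm v)$, and $P$ is the orthogonal projector onto the complement of $1$ and $v^2$. Let $\tau=\int_0^t\gamma_2\d t$, and let $D=\gamma_2^{-1}\partial_t$, taken at fixed $p$. Define $S$ by ${\cal L}_3[f]=\gamma_3S[\Psi]f$. It is a quadratic functional, bounded uniformly in $v$ when $|\Psi|\le Ce^{v^2/2}$. The loss equations of \cite{llc} state that $\int MS[1]=1$ and $\int Mv^2S[1]=5/6$, so that $\sigma=\frac94PS[1]$.

In a collision with a partner $\bm v_*$, the outgoing energies are $x'=(x+x_*)/2+(2u-1)\Delta$ and $x'_*=x+x_*-x'$. Here $2\Delta=|\bm v+\bm v_*||\bm v-\bm v_*|$, and $u$ is uniform on $[0,1]$. Since $|x-x_*|\le2\Delta\le x+x_*$,
\be
0\le x'-ux\le x_*,\qquad 0\le x'_*-(1-u)x\le x_* .
\label{kin}
\ee
Let $\nu=\int\d^3\bm v_*M_*/|\bm v-\bm v_*|={\rm erf}(v)/v$. We write $\langle\cdot\rangle$ for the average over $u$, and over $\bm v_*$ with the density $M_*/(\nu|\bm v-\bm v_*|)$. The angular mean of $1/|\bm v-\bm v_*|$ is $1/\max(v,v_*)$, so
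\be
\langle|y(x_*)|\rangle\le2\int M|y|\qquad(v\ge1).
\label{newton}
\ee
Boltzmann's equation now takes the exact form
\be
D\Psi=\nu\langle\Psi(x')\Psi(x'_*)\rangle-\Lambda\Psi,
\qquad
\Lambda=\nu\langle\Psi(x_*)\rangle+\tfrac94\e S[\Psi]+D\ln G .
\label{reduced}
\ee

{\it Linear estimates.} We have ${\cal C}={\cal K}-\nu$, with ${\cal K}y=\nu\langle2y(x')-y(x_*)\rangle$. This operator is bounded and self-adjoint, and it annihilates $1$ and $v^2$. The energy $x'$ is uniform on an interval of length $2\Delta$ inside $[0,x+x_*]$. The Cauchy--Schwarz inequality thus gives $\int_0^1|y(x')|\d u\le C\Delta^{-3/4}e^{(x+x_*)/2}\|y\|$. The singularities $|\bm v\pm\bm v_*|^{-5/2}$ and $|\bm v-\bm v_*|^{-2}$ being integrable, we obtain
\be
|{\cal K}y(v)|\le Ce^{v^2/2}\|y\| .
\label{K}
\ee
For a kernel $1/|\bm v-\bm v_*|$ with isotropic scattering, Ref.~\cite{mouhot} provides a constant $\lambda_0>0$ such that $-\int My\,{\cal C}y\ge\lambda_0\|\nu^{1/2}Py\|^2$ for isotropic $y$. For $y=Py$ and $L>0$, it follows that $\int My\,(L^{-1}-{\cal C})^{-1}y\le\|\nu^{-1/2}y\|^2/\lambda_0$. The spectral theorem and the inequality $e^{-2s}\le1/(1+s)$ for $s\ge0$ then give
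\be
\|e^{L{\cal C}}y\|\le CL^{-1/2}\|\nu^{-1/2}y\|\qquad(y=Py).
\label{decay}
\ee

\section{Derivation of the estimates at thermal momenta}

We work on a time interval starting at $t=0$, on which
\be
|g|\le B\e\,e^{v^2/8}\quad\hbox{for all }v.
\tag{H}
\ee
The constant $B$, with $B^{2/3}\ge1+\kappa$, will be fixed later. Until then, constants denoted by $C$ or $C_R$ do not depend on $B$ or $\kappa$. Remainders of higher order in $\e$ may depend on all fixed constants, and $\e_0$ is chosen last. Under (H), the density and energy moments of Eq.~(\ref{boltz}) give
\be
D\ln n=-\tfrac94\e+O(\e^2),\qquad D\ln T=\e+O(\e^2),\qquad D\ln\e=-\tfrac{15}4\e+O(\e^2).
\label{moments}
\ee
Hence $\e$ decreases, and $D\ln G=\e(v^2-\frac{15}4)+O(\e^2)(1+v^2)$.

Fix a time $t_*$, and freeze $v$, $\e$ and $G=G_*$ at their values at that time. Let $s=\gamma_2(t_*)(t-t_*)$ range over $[-2L,0]$, with $L$ fixed, and write $f=G_*(1+y)$. In this window, $y$ is the sum of a combination of $1$ and $v^2$ with coefficients $O(\e L)$ and a term bounded by $CB\e e^{v^2/6}$. Thus $U=Py$ obeys $|U|\le CB\e e^{v^2/6}$, and $U(0)=g(t_*)$. By energy conservation, the terms of Eq.~(\ref{boltz}) that are quadratic in $y$ are $O(\e^2)e^{v^2/6}$. Therefore
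\be
\partial_sU={\cal C}U-\e\sigma+O(\e^2)e^{v^2/6}.
\ee
Define $\alpha_L=-\int_0^Le^{s{\cal C}}\sigma\,\d s$, so that $\|\alpha_L\|\le CL$. Duhamel's formula and Eq.~(\ref{decay}) give
\be
\|U(s)-\e\alpha_{s+2L}\|\le CB\e L^{-1/2}+O(\e^2)\qquad(-L\le s\le0).
\label{L2}
\ee
On any ball $v\le R$, where $\nu$ is bounded below, we also have
\be
U(0)=e^{-\nu L}U(-L)+\int_{-L}^0e^{\nu s}\,[{\cal K}U(s)-\e\sigma]\,\d s+O(\e^2).
\label{point}
\ee
Taking $L=B^{2/3}$ and using Eq.~(\ref{K}), we obtain
\be
\|g\|\le CB^{2/3}\e,\qquad \sup_{v\le R}|g|\le C_RB^{2/3}\e .
\label{bulk}
\ee
If the window would extend below $t=0$, we start both Duhamel formulas at $t=0$. There $|U|\le C(1+\kappa)\e e^{v^2/6}$, and Eq.~(\ref{bulk}) follows again. These bounds are sublinear in $B$, which will allow us to recover (H).

\section{Derivation of the estimates in the tail}

Given a starting time $\tau_0$ and constants $c_\pm$ and $A_0,A_1\ge0$, define
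\be
\Psi_\pm=\psi(X_\pm)\,e^{\e H_\pm},\qquad X_\pm=(1\mp\vartheta)\e^{2/3}v^2,\qquad H_\pm=c_\pm v^2\pm(A_0-A_1v),
\ee
\be
\vartheta=\e^{1/2}+(1-\e^{1/2})\exp\Big(-\frac1{4w_{\max}}\int_{\tau_0}^\tau\e^{1/3}\d\tau\Big).
\ee
Put $N=|c_+|+|c_-|+A_0+B^{2/3}$.

\medskip\noindent
{\bf Lemma.} {\it There is a numerical constant $C_0\ge1$ with the following property. Let $R\ge1$, $A_1\ge C_0$ and $A_1R\ge C_0N$, and let $\e_0$ be small enough. Suppose that $\Psi_-\le\Psi\le\Psi_+$ for all $v$ at $\tau_0$, and for $v\le R$ at later times. Then these inequalities hold for all $v$, as long as {\rm (H)} holds.}

\medskip\noindent
{\it Proof.} Take $v\ge R$, and set $z=\e v^3$ and $\rho=\min(\e v,\e^{2/3})$. We denote by ${\cal E}$ any quantity bounded in modulus by $C(N\e+\rho)+o(\e^{1/2})z$, uniformly in $v$, with $C$ numerical. Both $\e v$ and $(1+z)(N\e+\rho)$ are of this type.

We begin with the loss and time-derivative terms. Equations (\ref{newton}), (\ref{moments}) and (\ref{bulk}) give
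\be
\Lambda/\nu=1+z+{\cal E}.
\label{t1}
\ee
At fixed $p$ we have $D\ln v^2=O(\e)$, and also $|D\vartheta|\le\e^{1/3}\vartheta/4w_{\max}+O(\e^{3/2})$. Since $1/\nu\le2v$,
\be
|D\ln\Psi_\pm|/\nu\le\vartheta z/2+O(\e^{2/3})z .
\label{t2}
\ee

We turn to the gain term. In a collision,
\be
H_\pm(v')+H_\pm(v'_*)-H_\pm(v)=c_\pm x_*\pm A_0\mp A_1(v'+v'_*-v).
\ee
By Eq.~(\ref{kin}), $v'+v'_*-v\ge r(u)v$, where $r(u)=\sqrt u+\sqrt{1-u}-1\ge0$. Next, replace the arguments of the two factors $\psi$ by $uX_\pm$ and $(1-u)X_\pm$. By Eqs.~(\ref{slope}) and (\ref{kin}), this raises the logarithm of their product by an amount between $0$ and $C\rho\,x_*(1+v_*)$. Averaging over $\bm v_*$ with Eq.~(\ref{newton}), and using Eq.~(\ref{psi}), we find that $Q_\pm=\langle\Psi_\pm(x')\Psi_\pm(x'_*)\rangle/\Psi_\pm(x)$ satisfies
\be
Q_+\le(1+CN\e)(1+X_+^{3/2})J_+,\qquad Q_-\ge[1-C(N\e+\rho)](1+X_-^{3/2})J_-,
\ee
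where $J_\pm=\int_0^1\Pi_{X_\pm}(u)\,e^{\mp\e A_1r(u)v}\,\d u$. We always have $J_+\le1\le J_-$. When $z\le1$ we have $X_\pm\le2$, so $\Pi_{X_\pm}$ is bounded below by a positive number, and $\e A_1v$ is small. Thus $J_+\le1-j$ and $J_-\ge1+j$, where $j=a_0A_1\e v$ for $z\le1$, $j=0$ for $z>1$, and $a_0>0$ is numerical.

We also have $X_+^{3/2}\le(1-\vartheta)z$ and $X_-^{3/2}\ge(1+\vartheta)z$. Combining these bounds with Eqs.~(\ref{t1}) and (\ref{t2}),
\be
\pm\Big[\frac{D\ln\Psi_\pm+\Lambda}{\nu}-Q_\pm\Big]\ge\frac{\vartheta z}2+j-C(N\e+\rho)-o(\e^{1/2})z .
\ee
Since $\vartheta\ge\e^{1/2}$, the first term absorbs the last one. For $z>1$ it also absorbs $C(N\e+\rho)=O(\e^{2/3})$. For $z\le1$ we have $j\ge C(N\e+\e v)$, provided that $C_0\ge2C/a_0$. So the right-hand side is nonnegative. In other words, for $v\ge R$, $\Psi_+$ is a supersolution and $\Psi_-$ a subsolution of Eq.~(\ref{reduced}), with $\Lambda$ evaluated on the true solution.

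It remains to compare them with $\Psi$. Let $f^+=G\Psi_+$ and $d=\max(f-f^+,0)$. On a finite time interval, both $f$ and $f^+$ are bounded in ${\cal B}_\beta$ for some $\beta>0$. Wherever $d>0$ we have $v>R$. There, the physical loss rate $\gamma_2(\Lambda-D\ln G)$ is nonnegative, so $\partial_t(f-f^+)$ is at most the difference of the two gain terms. The inequality $f_3f_4-f^+_3f^+_4\le d_3f_4+f^+_3d_4$ bounds this difference by a constant times $e^{-\beta p^2}\|d\|_{{\cal B}_\beta}$. Since $d=0$ at $\tau_0$, Gronwall's lemma gives $d=0$ at all later times. The same argument applies to $\max(G\Psi_--f,0)$. $\square$

\section{Derivation of the main formula}

{\it Global existence.} Apply the lemma with $\tau_0=0$, $c_\pm=\pm A$, $A_0=A_1=A$ and $R=4C_0$, where $A=C'B^{2/3}$. Then $H_\pm=\pm A(1-v+v^2)$, whose modulus lies between $A(1+v^2)/2$ and $A(1+v^2)$. For a large enough numerical constant $C'$, all the hypotheses hold:
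\begin{itemize}
\item We have $A\ge C_0$ and $N\le4A$.
\item At $\tau=0$ we have $X_+=0$, $\psi(X_-)\le1$ and $A\ge2\kappa$, which gives the initial ordering.
\item For $v\le R$, the ordering follows from Eqs.~(\ref{bulk}) and (\ref{simple}).
\end{itemize}
Using Eq.~(\ref{simple}) once more, we conclude that
\be
-15\e v^3-A\e(1+v^2)\le\ln\Psi\le A\e(1+v^2).
\ee
Hence $|g|\le CB^{2/3}\e e^{v^2/8}$. We now fix $B$ so large that this bound and the initial data both satisfy (H) with $B/2$ in place of $B$.

Suppose that (H) holds up to a finite time $t^*$. Since $T$ increases, the upper bound keeps $f$ bounded in ${\cal B}_\beta$ with $\beta=\frac{15}{16}/[2mk_BT(t^*)]$. The solution therefore continues past $t^*$ in that space. Because $15/16>7/8$, the quantity $\sup_ve^{-v^2/8}|g|/\e$ is continuous near $t^*$, and so (H) persists. The solution is thus global, and (H) holds at all times. From now on, constants may depend on $\kappa$.

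By Eq.~(\ref{moments}), $\gamma_2$ would stay bounded below if $\tau$ were bounded. Hence $\tau\to\infty$ and $\e\to0$. The same equations give $\d\gamma_3^{-1}/\d t=26/9+O(\e)$. So $\e$ decays as a power of $t$, the corrections are integrable in $\ln t$, and the late-time laws quoted before Eq.~(\ref{late}) follow.

Let $\tau_1=C\e_0^{-1/3}\ln(1/\e_0)$, with $C$ a large numerical constant. Up to $\tau=2\tau_1$, both $\e$ and $\gamma_2$ stay close to their initial values. At $\tau_0+\tau_1$, for $\tau_0\le\tau_1$, the exponential in $\vartheta$ has therefore fallen below $\e^{1/2}$. It then keeps decaying faster than $\e^{1/2}$, so that $\vartheta\le2\e^{1/2}$ at all later times. With Eq.~(\ref{slope}), this shows that $Y=[\ln\Psi-\ln\psi(\e^{2/3}v^2)]/\e$ satisfies
\be
|Y|\le C_1(1+v^2)\qquad(\tau\ge\tau_1).
\label{Y}
\ee

{\it Limit at fixed $v$.} Take $s=0$ in Eq.~(\ref{L2}) and let $t_*\to\infty$. This shows that $\alpha_L$ is a Cauchy family as $L\to\infty$, with a limit $\alpha=P\alpha$ such that $\|\alpha_L-\alpha\|\le CL^{-1/2}$. Since ${\cal C}\alpha_L=\sigma-e^{L{\cal C}}\sigma$, Eq.~(\ref{decay}) shows that $\alpha$ solves Eq.~(\ref{alpha}). By coercivity it is the only such solution.

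We define $\alpha$ pointwise by $\nu\alpha={\cal K}\alpha-\sigma$. Equations (\ref{K}), (\ref{L2}) and (\ref{point}) then give $\sup_{v\le R}|g/\e-\alpha|\le C_RL^{-1/2}+O(\e)$ for each fixed $L$, once the window fits after $t=0$. Consequently,
\be
Y\to\tilde\alpha\equiv\alpha+5v^3\quad\hbox{uniformly on bounded sets of $v$, as }\e\to0\hbox{ and }\tau\to\infty .
\label{local}
\ee
By Eq.~(\ref{Y}), $|\tilde\alpha|\le C_1(1+v^2)$.

{\it Growth of $\alpha$.} Let $v\ge1$. Equations (\ref{kin}) and (\ref{newton}) give ${\cal C}[v^3]/\nu=(\frac45-1)v^3+O(v)$, while $\sigma/\nu=v^3+O(v)$. Hence ${\cal C}\tilde\alpha/\nu=O(v)$, that is, $\tilde\alpha(x)=2\langle\tilde\alpha(x')\rangle+O(v)$.

Let $Z(x)=\int_0^x\tilde\alpha$. The energy $x'$ is uniform on an interval whose ends lie within $x_*$ of $0$ and $x$. Since $\tilde\alpha=O(1+x)$, its mean over that interval is $Z(x)/x+O(x_*)$. Thus $Z'=2Z/x+O(x^{1/2})$, or equivalently $(Z/x^2)'=O(x^{-3/2})$. It follows that $Z/x^2=b'/2+O(x^{-1/2})$ for some constant $b'$. Then $\tilde\alpha=b'x+O(x^{1/2})$, which is Eq.~(\ref{alphatail}).

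{\it Uniformity in $v$.} Apply the lemma a second time, with $\tau_0=\tau_1$, $c_\pm=b'\pm\delta/3$ and $A_1=C_0$. By Eq.~(\ref{alphatail}), we can choose $A_0$ such that $H_-+1\le\tilde\alpha\le H_+-1$ for all $v$. Then choose $R\ge N$ large.

For $v\le R$ and $\tau\ge\tau_1$, the required ordering follows from Eq.~(\ref{local}) when $\e_0$ is small, because $X_+\le\e^{2/3}v^2\le X_-$. For $v\ge R$ at $\tau=\tau_1$, we have $X_+=0$ and $X_-=2\e^{2/3}v^2$. By Eq.~(\ref{ell}), $\ln\psi(X_+)$ exceeds $\ln\psi(\e^{2/3}v^2)$, and $\ln\psi(X_-)$ falls below it, by at least $c\,\e v^2\min(v,\e^{-1/3})\ge cR\,\e v^2$. For large $R$ this is larger than $\e(|Y|+|H_\pm|)$, by Eq.~(\ref{Y}). The initial ordering therefore holds as well.

The lemma applies, and for $\tau\ge2\tau_1$ we have $\vartheta\le2\e^{1/2}$. Thus
\be
H_--C\e^{1/6}v^2\le Y\le H_++C\e^{1/6}v^2\qquad\hbox{for all }v .
\ee
Together with Eq.~(\ref{alphatail}), this gives $|Y-\tilde\alpha|\le\delta v^2$ beyond some radius that does not depend on $\e_0$. Inside that radius, Eq.~(\ref{local}) gives $|Y-\tilde\alpha|\le\delta$ for small $\e_0$. Since ${\cal R}=\e(Y-\tilde\alpha)$, and since $t\ge t_1$ implies $\tau\ge2\tau_1$ for a suitable numerical constant in $t_1$, this proves Eq.~(\ref{main}). $\square$

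\end{document}
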